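\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\qea}{q_{\mathrm{EA}}}
\newcommand{\FHT}{F^{HT}_{N,\beta,h}}
\newcommand{\FTAP}{F^{TAP}_{N,\beta,h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the near-TAP variational formula]{A short proof of the near-TAP variational formula in the SK model at high temperature}
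\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gayrard showed that, in part of the high-temperature region of the SK model with field $h>0$, the limiting free energy is the unconstrained maximum over magnetisations $m$ of the Thouless--Anderson--Palmer (TAP) functional lowered by $\frac{\beta^2}{4}(q-\qea(m))^2$. We give a short proof of this formula and extend it to the whole high-temperature region. The upper bound comes from one Gaussian comparison and a one-variable inequality for the heat flow of $\log\cosh$. The lower bound comes from evaluating the functional at the barycentre of a Gibbs measure. The proof needs no solution of the TAP equations, no estimate on the Hessian and no Parisi formula.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Background and main result}\label{S1.1}

Let $g=(g_{ij})_{1\leq i,j\leq N}$ be a matrix of independent centred Gaussian variables of variance $1/N$, and put $J_N/\sqrt N=(g+g^T)/\sqrt2$. Fix an inverse temperature $\beta>0$ and a field $h>0$. For $m\in\R^N$ set
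\begin{equation}\label{X}
X_N(m)=\frac{\beta}{2}\sum_{i,j}\frac{J_{ij}}{\sqrt N}m_im_j=\frac{\beta}{\sqrt2}\sum_{i,j}g_{ij}m_im_j .
\end{equation}
The Sherrington--Kirkpatrick (SK) model has Hamiltonian $-X_N(\sigma)-h\sum_i\sigma_i$ on $\Sigma_N=\{-1,1\}^N$, and free energy
\[
F_{N,\beta,h}=\frac1N\log\sum_{\sigma\in\Sigma_N}e^{X_N(\sigma)+h\sum_i\sigma_i}.
\]
By \cite{GT}, $F_{N,\beta,h}$ converges almost surely and in mean to a constant $f(\beta,h)$. Let $Z$ be a standard Gaussian variable, with expectation $E$. Let $q\in(0,1)$ be the solution, unique by \cite[Proposition 1.3.8]{Ta}, of
\begin{equation}\label{q}
q=E\tanh^2Y,\qquad Y\equiv h+\beta\sqrt q\,Z .
\end{equation}

\begin{definition}\label{def}
The pair $(\beta,h)$ belongs to the \emph{high-temperature region} if $f(\beta,h)$ equals the replica-symmetric value
\[
SK(\beta,h)=E\log(2\cosh Y)+\frac{\beta^2}{4}(1-q)^2 .
\]
\end{definition}

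De Almeida and Thouless \cite{AT} predicted that this region is described by the \emph{AT-condition}
\begin{equation}\label{AT}
\beta^2E\cosh^{-4}Y\leq1 .
\end{equation}
Toninelli \cite{To} proved that $f(\beta,h)<SK(\beta,h)$ whenever \eqref{AT} fails. That \eqref{AT} is also sufficient was shown recently by Lopatto \cite{Lo}, and then by Kusuoka and Nakajima \cite{KN}.

Thouless, Anderson and Palmer \cite{TAP} proposed to compute the free energy from a functional of the local magnetisations $m\in[-1,1]^N$. Write $\qea(m)=\frac1N\sum_im_i^2$ and
\[
I(x)=\frac{1+x}{2}\log\frac{1+x}{2}+\frac{1-x}{2}\log\frac{1-x}{2},\qquad |x|\leq1 .
\]
Their functional is $\FTAP(m)=W_N(m)+\frac{\beta^2}{4}(1-\qea(m))^2$, where
\begin{equation}\label{W}
W_N(m)=\frac1N\Bigl\{X_N(m)+\sum_{i=1}^N\bigl(hm_i-I(m_i)\bigr)\Bigr\}.
\end{equation}
Starting from the Hubbard--Stratonovich transformation, Gayrard \cite{Ga} was led to the near-TAP functional
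\begin{equation}\label{HT}
\FHT(m)=\FTAP(m)-\frac{\beta^2}{4}\bigl(q-\qea(m)\bigr)^2 .
\end{equation}
The main result of \cite{Ga} (Theorems 1.2 and 1.9 there) is that the maximum of $\FHT$ over the entire cube converges almost surely to $f(\beta,h)$, provided $(\beta,h)$ lies both in the high-temperature region and in an explicit region $\DD$. We give a short proof of that result, and show that the restriction to $\DD$ can be dropped.

\begin{theorem}\label{main}
At every point $(\beta,h)$, $h>0$, of the high-temperature region,
\begin{equation}\label{formula}
f(\beta,h)=\lim_{N\to\infty}\ \sup_{m\in[-1,1]^N}\FHT(m)\qquad\P\text{-a.s.}
\end{equation}
\end{theorem}

By \cite{Lo}, which we do not use, \eqref{formula} therefore holds up to and including the AT-line.

\subsection{Structure of the proof of Theorem \ref{main}}\label{S1.2}

We compare the maximum of $\FHT$ with $SK(\beta,h)$ from both sides, without locating a maximiser. The upper bound does not assume that $f(\beta,h)$ is known.

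\begin{theorem}\label{upper}
If $\beta^2(1-q)\leq2$, then
\[
\limsup_{N\to\infty}\ \sup_{m\in[-1,1]^N}\FHT(m)\leq SK(\beta,h)\qquad\P\text{-a.s.}
\]
\end{theorem}

On the sphere $\qea(m)=\rho$, Gaussian comparison replaces $X_N$ by independent local fields of variance $\beta^2\rho$, whereas the field $Y$ in $SK(\beta,h)$ has variance $\beta^2q$. If $\rho>q$, we average the surplus variance inside the logarithm, which is an explicit computation. If $\rho<q$, we enforce the constraint by a Lagrange multiplier, and show that a suitable multiplier costs no more than restoring the missing variance. This last step is Lemma \ref{heat}.

\begin{theorem}\label{lower}
At every point $(\beta,h)$, $h>0$, of the high-temperature region,
\[
\liminf_{N\to\infty}\ \sup_{m\in[-1,1]^N}\FHT(m)\geq SK(\beta,h)\qquad\P\text{-a.s.}
\]
\end{theorem}

Here one trial point is enough. Definition \ref{def} forces the overlap to concentrate at $q$ under a slightly perturbed Gibbs measure, and we take the barycentre of that measure.

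The hypotheses of the two theorems are linked by an elementary fact.

\begin{proposition}\label{ATprop}
The AT-condition \eqref{AT} implies $\beta^2(1-q)\leq2$.
\end{proposition}

\subsection{The region $\DD$}\label{S1.3}

The region of \cite[Section 1.3]{Ga} has the form
$\DD=\DD^{(1)}\cup(\DD^{(2)}_{\bar\varrho}\cap\DD^{(3)}\cap\DD^{(4)})$. We need only two of these four sets:
\begin{align*}
\DD^{(1)}&=\{(\beta,h)\mid h>0,\ \beta<1/(1+\sqrt q)\},\\
\DD^{(3)}&=\{(\beta,h)\mid h/\beta>2,\ \beta^2(1-q)\leq1,\ h\geq4\}.
\end{align*}
On both, and hence on $\DD$, we have $\beta^2(1-q)\leq1$. So \emph{Theorems \ref{upper} and \ref{lower} alone give the main theorem of \cite{Ga} in full}. Their proofs use only the textbook Gaussian facts listed in Section \ref{S2}. Proposition \ref{ATprop} and Toninelli's theorem are needed only to go beyond $\DD$.

\subsection{Comments on earlier work}\label{S1.4}

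The proof in \cite{Ga} evaluates $\FHT$ at Bolthausen's approximate solutions of the TAP equations \cite{Bo} by means of Clarke duality. To identify this value as the global maximum, it bounds the Hessian uniformly where $\qea(m)$ is large, using \cite{BvH} and a net argument. Where $\qea(m)$ is smaller, it uses the Sudakov--Fernique inequality followed by explicit numerical estimates. Of these steps we keep only the Sudakov--Fernique inequality. The paper \cite{Ga} also treats uniqueness of the maximiser and an integral representation of the partition function. These are not part of \eqref{formula}, and we do not address them.

The other closely related work is that of Chen and Panchenko \cite{CP}. Their Theorem 1 expresses $f(\beta,h)$ as the limiting maximum of $\FTAP$ over magnetisations with $\qea(m)$ to the right of the support of the Parisi measure. It is derived from a Parisi formula for soft spins, and at high temperature it leaves out the range $\qea(m)<q$. Our Lemma \ref{compare} is the one-step case of the upper bound in that Parisi formula, that is, a form of Guerra's bound \cite{Gu03}. We prove it directly, in the spirit of \cite{ASS}, and its use for $\rho\geq q$ follows \cite{CP}. The generalised TAP functional of \cite{CPS} (see also \cite{Bou}) can be maximised without constraint, but it is a different functional, whose correction term is itself a variational problem.

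In the lower bound, the barycentre as trial point comes from \cite[Theorem 2]{CP}, where concentration of the overlap is a hypothesis. We obtain that concentration from Guerra's sum rule \cite{Gu01}. Lemma \ref{cavity} is a qualitative version of Talagrand's cavity result \cite[Theorem 1.7.1]{Ta}. The case distinction in the proof of Proposition \ref{ATprop}, the conclusion of its first case and the monotone weight in its second all appear in \cite{Lo}. We include proofs of all these steps. The ingredient that we have not seen elsewhere is Lemma \ref{heat}, together with its use to cover the whole range $\qea(m)<q$.

Section \ref{S2} lists the Gaussian tools. Sections \ref{S3} and \ref{S4} prove Theorems \ref{upper} and \ref{lower}, and Section \ref{S5} proves Proposition \ref{ATprop} and Theorem \ref{main}.

\section{Preparatory tools: Gaussian estimates}\label{S2}

We write $(\cdot,\cdot)$ for the Euclidean inner product and $R(m,m')=(m,m')/N$, so that
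\begin{equation}\label{cov}
\E X_N(m)X_N(m')=\frac{N\beta^2}{2}R(m,m')^2 .
\end{equation}
The symbol $\E$ also averages over any auxiliary Gaussian variables that we introduce. The Legendre transform of $I$ is
\[
I^*(y)=\max_{|x|\leq1}\{xy-I(x)\}=\log(2\cosh y),
\]
the maximum being attained at $x=\tanh y$. Expanding the squares in \eqref{HT} gives
\begin{equation}\label{diff}
\FHT(m)-SK(\beta,h)=W_N(m)-EI^*(Y)+\frac{\beta^2}{2}(1-q)\bigl(q-\qea(m)\bigr).
\end{equation}

Besides Gaussian integration by parts, we use three standard facts.

\smallskip\noindent
(G1) \emph{Sudakov--Fernique inequality} \cite[Theorem 2.2.3]{AdTa}. Let $A$ and $B$ be continuous Gaussian processes on a compact metric space, with the same mean function. If $\E(A_s-A_t)^2\leq\E(B_s-B_t)^2$ for all $s,t$, then $\E\max A\leq\E\max B$.

\smallskip\noindent
(G2) \emph{Concentration} \cite[Theorem 5.6]{BLM}. A $\lambda$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $\epsilon$ with probability at most $2e^{-\epsilon^2/(2\lambda^2)}$.

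\smallskip\noindent
(G3) \emph{Extremes.} The expected maximum of $M$ independent standard Gaussian variables is $(1+o(1))\sqrt{2\log M}$ as $M\to\infty$. The operator norm of $g$ satisfies $\P(\|g\|\geq2+\epsilon)\leq e^{-N\epsilon^2/2}$ \cite[Theorem II.13]{DS}, so almost surely $\|J_N/\sqrt N\|\leq3$ for all large $N$.

\smallskip
Let $K_N\subset[-1,1]^N$ be deterministic, non-empty and compact. As a function of $(\sqrt Ng_{ij})$, the maximum of $\FHT$ over $K_N$ is $\beta/\sqrt{2N}$-Lipschitz. By (G2) and the Borel--Cantelli lemma,
\begin{equation}\label{conc}
\max_{K_N}\FHT-\E\max_{K_N}\FHT\longrightarrow0\qquad\P\text{-a.s.}
\end{equation}

\section{Proof of Theorem \ref{upper}}\label{S3}

\subsection{Reduction to spheres}\label{S3.1}

For $0\leq\rho\leq1$ let $\Sph_N(\rho)=\{m\in[-1,1]^N:\qea(m)=\rho\}$. For $\rho<q$ put $\mu_\rho=\sqrt{1+2\beta^2(q-\rho)}-1$, and define
\[
\Delta(\rho)=
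\begin{cases}
\dfrac{\beta^2}{4}(\rho-q)^2&\text{if }\rho\geq q,\\[3mm]
\dfrac{\mu_\rho^2}{4\beta^2}\bigl(2-\beta^2(1-q)+\mu_\rho\bigr)&\text{if }\rho<q.
\end{cases}
\]

\begin{proposition}\label{sphere}
For all $\beta,h>0$ and $0\leq\rho\leq1$,
\[
\limsup_{N\to\infty}\E\max_{\Sph_N(\rho)}\FHT\leq SK(\beta,h)-\Delta(\rho).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix an integer $n\geq1$. Given $m\in[-1,1]^N$, let $j=\lfloor n\sqrt{\qea(m)}\rfloor$ and choose $\theta\in[0,1]$ such that $\theta m\in\Sph_N(j^2/n^2)$. Then $\|m-\theta m\|_2\leq\sqrt N/n$. Replacing $m$ by $\theta m$ does not decrease $-I(m_i)$ or the last term of \eqref{diff}. It changes $X_N(m)+h\sum_im_i$ by at most $(\beta\|J_N/\sqrt N\|+h)N/n$. Hence
\[
\sup_{[-1,1]^N}\FHT\leq\max_{0\leq j\leq n}\ \max_{\Sph_N(j^2/n^2)}\FHT+\frac{\beta\|J_N/\sqrt N\|+h}{n}.
\]
If $\beta^2(1-q)\leq2$, then $\Delta\geq0$. By Proposition \ref{sphere}, \eqref{conc} and (G3), the upper limit of the right-hand side is almost surely at most $SK(\beta,h)+(3\beta+h)/n$. Let $n\to\infty$.
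\end{proof}

\subsection{Proof of Proposition \ref{sphere}}\label{S3.2}

For $\mu\geq0$ and $y\in\R$ set
\begin{equation}\label{L}
L_\mu(y)=\max_{|x|\leq1}\Bigl\{xy-I(x)+\frac\mu2(1-x^2)\Bigr\},
\end{equation}
so that $L_0=I^*$. Let $Z'$ be an independent copy of $Z$, and let $E'$ be the expectation over $Z'$ alone. The proposition rests on two lemmata.

\begin{lemma}\label{compare}
For $0\leq p\leq\rho\leq1$ and $\mu\geq0$,
\begin{multline*}
\limsup_{N\to\infty}\E\max_{\Sph_N(\rho)}W_N
\leq E\log E'\exp L_\mu\bigl(h+\beta\sqrt p\,Z+\beta\sqrt{\rho-p}\,Z'\bigr)\\
-\frac\mu2(1-\rho)-\frac{\beta^2}{4}(\rho^2-p^2).
\end{multline*}
\end{lemma}

\begin{lemma}\label{heat}
Let $s(\mu)=\mu+\mu^2/2$. For all $\mu\geq0$ and $y\in\R$,
\[
L_\mu(y)\leq EI^*\bigl(y+\sqrt{s(\mu)}\,Z\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{sphere}]
Write $\Gamma=\limsup_N\E\max_{\Sph_N(\rho)}\FHT-SK(\beta,h)$.

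\emph{The case $\rho\geq q$.} Take $p=q$ and $\mu=0$ in Lemma \ref{compare}. Since $E'\cosh(y+aZ')=e^{a^2/2}\cosh y$, the first term of the bound equals $EI^*(Y)+\frac{\beta^2}{2}(\rho-q)$. By \eqref{diff},
\[
\Gamma\leq\frac{\beta^2}{2}(\rho-q)-\frac{\beta^2}{4}(\rho^2-q^2)-\frac{\beta^2}{2}(1-q)(\rho-q)=-\frac{\beta^2}{4}(\rho-q)^2 .
\]

\emph{The case $\rho<q$.} Take $p=\rho$ and $\mu=\mu_\rho$, so that $s\equiv s(\mu)=\beta^2(q-\rho)$. The first term of the bound is $EL_\mu(h+\beta\sqrt\rho\,Z)$. As $\beta^2\rho+s=\beta^2q$, Lemma \ref{heat} shows that it is at most $EI^*(Y)$. Put $c=\beta^2(1-q)$, so that $\beta^2(1-\rho)=c+s$. By \eqref{diff},
\[
\Gamma\leq\frac{cs-\mu(c+s)}{2\beta^2}=-\frac{\mu^2}{4\beta^2}(2-c+\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $\kappa=\frac{\beta^2}{4}(\rho^2-p^2)$ and $M=\lceil e^{\kappa N}\rceil$. Take standard Gaussian variables $\xi_\alpha$, $z_i$, $z_i^\alpha$ ($1\leq\alpha\leq M$, $1\leq i\leq N$), independent of each other and of $g$. Put $y_i^\alpha=h+\beta\sqrt p\,z_i+\beta\sqrt{\rho-p}\,z_i^\alpha$. On $\Sph_N(\rho)\times\{1,\dots,M\}$ define
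\[
A(m,\alpha)=NW_N(m)+\sqrt{2\kappa N}\,\xi_\alpha,\qquad
B(m,\alpha)=\sum_{i=1}^N\bigl(y_i^\alpha m_i-I(m_i)\bigr).
\]
These Gaussian processes have the same mean. Given $(m,\alpha)$ and $(m',\alpha')$, write $R=R(m,m')$, and let $Q=\rho$ if $\alpha=\alpha'$ and $Q=p$ otherwise. By \eqref{cov},
\begin{align*}
\operatorname{Var}\bigl(A(m,\alpha)-A(m',\alpha')\bigr)&=N\beta^2(2\rho^2-R^2-Q^2),\\
\operatorname{Var}\bigl(B(m,\alpha)-B(m',\alpha')\bigr)&=N\beta^2(2\rho^2-2RQ).
\end{align*}
The second exceeds the first by $N\beta^2(R-Q)^2\geq0$, so $\E\max A\leq\E\max B$ by (G1).

In $A$ the variables $m$ and $\alpha$ separate. By (G3), or trivially if $\kappa=0$,
\[
\E\max A=N\,\E\max_{\Sph_N(\rho)}W_N+2\kappa N+o(N).
\]
For $m\in\Sph_N(\rho)$, \eqref{L} gives $B(m,\alpha)\leq\sum_iL_\mu(y_i^\alpha)-\frac{N\mu}{2}(1-\rho)$. Bound $\max_\alpha$ by $\log\sum_\alpha\exp$, and apply Jensen's inequality conditionally on $(z_i)$. This yields
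\[
\E\max B\leq\log M+NE\log E'\exp L_\mu\bigl(h+\beta\sqrt p\,Z+\beta\sqrt{\rho-p}\,Z'\bigr)-\frac{N\mu}{2}(1-\rho).
\]
Since $\log M=\kappa N+O(1)$, the lemma follows on dividing by $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{heat}]
The function maximised in \eqref{L} is strictly concave. Its maximiser $x\in(-1,1)$ is the solution of $\tanh^{-1}x+\mu x=y$, and is smooth in $(\mu,y)$ by the implicit function theorem. Therefore
\[
\partial_\mu L_\mu=\frac{1-x^2}{2},\qquad
\partial_yL_\mu=x,\qquad
\partial_y^2L_\mu=\frac{1-x^2}{1+\mu(1-x^2)}\geq\frac{1-x^2}{1+\mu}.
\]
All three derivatives are bounded by $1$ in absolute value. Fix $\mu>0$ and $y$. For $0\leq\nu\leq\mu$ let $y_\nu=y+\sqrt{s(\mu)-s(\nu)}\,Z$ and $\psi(\nu)=EL_\nu(y_\nu)$. The function $\psi$ is continuous on $[0,\mu]$. Since $s'(\nu)=1+\nu$, Gaussian integration by parts gives, for $0<\nu<\mu$,
\[
\psi'(\nu)=E\Bigl[(\partial_\nu L_\nu)(y_\nu)-\frac{1+\nu}{2}(\partial_y^2L_\nu)(y_\nu)\Bigr]\leq0 .
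\]
Thus $\psi(\mu)\leq\psi(0)$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{S4}

Throughout this section $(\beta,h)$ is in the high-temperature region. Let $z_1,\dots,z_N$ be standard Gaussian variables, independent of each other and of $g$. For $0\leq t\leq1$, let $\la\cdot\ra_t$ be the average with respect to the probability measure on $\Sigma_N$ proportional to $e^{U_t(\sigma)}$, where
\[
U_t(\sigma)=\sqrt t\,X_N(\sigma)+\sum_{i=1}^N\bigl(h+\beta\sqrt{(1-t)q}\,z_i\bigr)\sigma_i .
\]
We use the same brackets for independent samples $\sigma^1,\sigma^2,\dots$ from this measure, and write $R_{ab}=R(\sigma^a,\sigma^b)$.

\begin{lemma}\label{overlap}
There is a deterministic sequence $t_N\to1$ in $[0,1]$ such that $\E\la(R_{12}-q)^2\ra_{t_N}\to0$.
\end{lemma}

\begin{lemma}\label{cavity}
For such a sequence, $\la\sigma_N\ra_{t_N}$ converges in law to $\tanh Y$.
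\end{lemma}

We first deduce the theorem and then prove the two lemmata.

\begin{proof}[Proof of Theorem \ref{lower}]
Write $t=t_N$ and $m^*=(\la\sigma_i\ra_t)_{1\leq i\leq N}\in[-1,1]^N$. By \eqref{conc}, it suffices to show that $\E\FHT(m^*)\to SK(\beta,h)$. By Lemma \ref{overlap}, $\E\qea(m^*)=\E\la R_{12}\ra_t\to q$. In view of \eqref{diff}, it remains to show that $\E W_N(m^*)\to EI^*(Y)$.

We have $X_N(m^*)=\frac{\beta}{\sqrt2}\sum_{i,j}g_{ij}\la\sigma_i^1\sigma_j^2\ra_t$. Integrating by parts in each $g_{ij}$ and using Lemma \ref{overlap},
\begin{align*}
\frac1N\E X_N(m^*)
&=\frac{\beta^2\sqrt t}{2N^2}\sum_{i,j}\E\bigl\la\sigma_i^1\sigma_j^2\bigl(\sigma_i^1\sigma_j^1+\sigma_i^2\sigma_j^2-2\sigma_i^3\sigma_j^3\bigr)\bigr\ra_t\\
&=\beta^2\sqrt t\;\E\la R_{12}-R_{13}R_{23}\ra_t\longrightarrow\beta^2q(1-q).
\end{align*}
The $m_i^*$ all have the same law, and $I$ is continuous on $[-1,1]$. So by Lemma \ref{cavity},
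\begin{align*}
\frac1N\sum_{i=1}^N\E\bigl[hm_i^*-I(m_i^*)\bigr]
&\longrightarrow E\bigl[h\tanh Y-I(\tanh Y)\bigr]\\
&=EI^*(Y)-E\bigl[(Y-h)\tanh Y\bigr]=EI^*(Y)-\beta^2q(1-q).
\end{align*}
The last step uses integration by parts and \eqref{q}. Adding the two limits completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{overlap}]
Let $\varphi(t)=\frac1N\E\log\sum_\sigma e^{U_t(\sigma)}$. Then $\varphi(0)=EI^*(Y)$ and $\varphi(1)=\E F_{N,\beta,h}$. For $0<t<1$, integration by parts and \eqref{cov} give
\[
\varphi'(t)=\frac{\beta^2}{4}\E\la1-R_{12}^2\ra_t-\frac{\beta^2q}{2}\E\la1-R_{12}\ra_t
=\frac{\beta^2}{4}\Bigl[(1-q)^2-\E\la(R_{12}-q)^2\ra_t\Bigr].
\]
Integrating over $t$ and using Definition \ref{def},
\[
\delta_N\equiv\int_0^1\E\la(R_{12}-q)^2\ra_t\,dt=\frac{4}{\beta^2}\bigl(SK(\beta,h)-\E F_{N,\beta,h}\bigr)\longrightarrow0 .
\]
For large $N$ we have $0<\delta_N<1$, and the integrand is at most $\sqrt{\delta_N}$ at some point $t_N$ of $[1-\sqrt{\delta_N},1]$.
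\end{proof}

\begin{proof}[Proof of Lemma \ref{cavity}]
Write $t=t_N$ and $\sigma=(\tau,\sigma_N)$ with $\tau\in\Sigma_{N-1}$. Then $U_t(\sigma)=V(\tau)+\sigma_N\ell(\tau)$, where
\[
\ell(\tau)=h+\beta\sqrt{(1-t)q}\,z_N+(w,\tau),\qquad w_j=\beta\sqrt t\,\frac{J_{jN}}{\sqrt N}\quad(j<N).
\]
The function $V$, the variable $z_N$ and the $w_j$ are independent, and each $w_j$ is a centred Gaussian of variance $\beta^2t/N$. Let $\la\cdot\ra'$ be the average on $\Sigma_{N-1}$ with weights proportional to $e^{V}$, and let $R'_{ab}=(\tau^a,\tau^b)/N$.

\smallskip\noindent\emph{Step 1: the overlap concentrates under $\la\cdot\ra'$.}
Put $D=\la\cosh\ell\ra'$. The law of $\tau$ under $\la\cdot\ra_t$ has density $D^{-1}\cosh\ell\geq D^{-1}$ with respect to $\la\cdot\ra'$. Hence
\[
\la|R'_{12}-q|\ra'\leq D^2\bigl(\la|R_{12}-q|\ra_t+N^{-1}\bigr).
\]
Since $\E D\leq e^{\beta^2/2}\cosh h$, the right-hand side tends to zero in probability. The left-hand side is bounded, so
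\begin{equation}\label{cavov}
\E\la|R'_{12}-q|\ra'\longrightarrow0 .
\end{equation}

\smallskip\noindent\emph{Step 2: only the mean of $\ell$ matters.}
Let $\bar\tau=\la\tau\ra'$, $\bar\ell=\la\ell\ra'$ and $a_\pm=\la e^{\pm(w,\tau-\bar\tau)}\ra'$. Then
\[
\la\sigma_N\ra_t=\frac{\la\sinh\ell\ra'}{\la\cosh\ell\ra'}=\tanh\Bigl(\bar\ell+\frac12\log\frac{a_+}{a_-}\Bigr).
\]
Given $V$, the variable $\bar\ell$ is Gaussian with mean $h$ and variance $\beta^2(1-t)q+\beta^2t\la R'_{12}\ra'$. By \eqref{cavov}, it converges in law to $Y$. By Jensen's inequality $a_\pm\geq1$, so $|\log(a_+/a_-)|\leq|a_+-a_-|$. It therefore suffices to show that $\E(a_+-a_-)^2\to0$.

Put $C_{ab}=\frac{\beta^2t}{N}(\tau^a-\bar\tau,\tau^b-\bar\tau)$, so that $|C_{ab}|\leq4\beta^2$. Integrating over $w$ gives
\[
\E(a_+-a_-)^2=4\,\E\bigl\la e^{(C_{11}+C_{22})/2}\sinh C_{12}\bigr\ra'\leq4e^{8\beta^2}\,\E\la|C_{12}|\ra'.
\]
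Now $C_{12}$ is the average over $\tau^3,\tau^4$ of $\beta^2t(R'_{12}-R'_{13}-R'_{24}+R'_{34})$. Hence $\E\la|C_{12}|\ra'\leq4\beta^2\E\la|R'_{12}-q|\ra'$, which tends to zero by \eqref{cavov}.
\end{proof}

As explained in Section \ref{S1.3}, the main theorem of \cite{Ga} is now proved.

\section{Extension to the whole high-temperature region}\label{S5}

\begin{proof}[Proof of Proposition \ref{ATprop}]
Let $v=\beta^2q$ and $\gamma=h/v$. The density of $Y$ is proportional to $e^{\gamma y-y^2/(2v)}$.

Suppose first that $\gamma\geq1$. Conditioning on $|Y|$ gives
\[
E\tanh Y=E\bigl[\tanh|Y|\,\tanh(\gamma|Y|)\bigr]\geq q .
\]
Also $E[Z\tanh Y]=\beta\sqrt q\,(1-q)$. Bessel's inequality for the orthonormal pair $1,Z$ yields
$q=E\tanh^2Y\geq q^2+\beta^2q(1-q)^2$, that is, $\beta^2(1-q)\leq1$.

Suppose next that $\gamma<1$. Write the density of $|Y|$ on $[0,\infty)$ as $\omega(y)\cosh y$. Then $\omega(y)$ is proportional to $e^{-y^2/(2v)}\cosh(\gamma y)/\cosh y$, which is decreasing. The derivative of $\sinh y/\cosh^2y$ is $2\cosh^{-3}y-\cosh^{-1}y$, where negative exponents denote reciprocals. Integrating by parts,
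\[
E\bigl[2\cosh^{-4}Y-\cosh^{-2}Y\bigr]=-\int_0^\infty\frac{\sinh y}{\cosh^2y}\,\omega'(y)\,dy\geq0 .
\]
Since $E\cosh^{-2}Y=1-q$, condition \eqref{AT} gives $\beta^2(1-q)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\beta,h)$ be in the high-temperature region. By Toninelli's theorem \cite{To}, recalled below \eqref{AT}, the AT-condition holds. By Proposition \ref{ATprop}, $\beta^2(1-q)\leq2$. Theorems \ref{upper} and \ref{lower} then show that $\sup_m\FHT(m)$ converges almost surely to $SK(\beta,h)=f(\beta,h)$.
\end{proof}

\end{document}
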